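\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\boldsymbol{\partial}}
\newcommand{\e}{\varepsilon}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ax}[1]{\textbf{[C$\dd$.#1]}}
\newcommand{\tx}[1]{\textbf{[T.#1]}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\der}{\mathsf{der}}
\newcommand{\dig}{\mathsf{dig}}
\newcommand{\mul}{\mathsf{mul}}
\newcommand{\Eucl}{\mathsf{Eucl}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\done}{\hfill$\blacksquare$}

\begin{document}
\title{Representation and Completeness for Cartesian Difference Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Cartesian difference categories give a common axiomatization of derivatives and finite differences, governed by an ``infinitesimal'' operator $\e$. Their counterpart in linear logic was left as an open problem. In this paper, we define tensor difference categories and prove that a small Cartesian difference category embeds fully into the coKleisli category of one if and only if $\e^2=\e$. The same condition characterizes those which embed into a model of the difference $\lambda$-calculus. The obstruction is caused by a single axiom, and we characterize the remaining axioms in two independent ways. They hold in exactly the categories which embed into the corresponding weak models of linear logic, with no condition on $\e$. They also prove exactly the identities of the real difference quotient $(f(x+hy)-f(x))/h$, at all simple types. Furthermore, both the weak and the original higher-order theories are decidable.
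\end{abstract}

\section{Introduction}

The differential $\lambda$-calculus of Ehrhard and Regnier \cite{ER} has two kinds of categorical semantics. Cartesian differential categories \cite{BCS09} describe non-linear maps and their derivatives directly. Tensor differential categories \cite{BCS06} describe linear maps, and recover the non-linear ones through the exponential modality of linear logic. The coKleisli category of a tensor differential category is a Cartesian differential category, and Garner and Lemay \cite{GL} proved the converse up to a full embedding.

Alvarez-Picallo and Lemay \cite{AL} introduced Cartesian difference categories in order to put finite differences on the same footing. These have an operator $\e$ and a combinator $\dd$ related by
\[ f(x+\e y)=f(x)+\e\,\dd[f](x,y), \]
an equation modelled on the Kock--Lawvere axiom \cite{Kock}. Derivatives are the case $\e=0$ and finite differences are the case $\e=1$. A corresponding $\lambda$-calculus was given by Alvarez-Picallo and Ong \cite{AO}. The tensor side, however, was left open in \cite[Section 7]{AL}: since $\dd[f]$ is not linear in its second argument, even the definition was unclear. Behind this lies a more basic question. Which calculus do the axioms describe, and can $\e$ be a genuine step size or a non-zero nilpotent?

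In this work we answer both questions. In Section \ref{sec:obs}, we show that $\e$ is idempotent in every difference $\lambda$-category, so that not every Cartesian difference category can have a tensor semantics. One axiom is responsible, and we call \emph{weak} the categories which satisfy the others. In Section \ref{sec:KL}, we obtain these from an actual Kock--Lawvere axiom, for elements satisfying $d^2=\e d$. In Section \ref{sec:tensor}, we define tensor difference categories and their weak variant, and show that the definitions are forced. In Section \ref{sec:emb}, we prove that \emph{every} small weak Cartesian difference category embeds fully into the coKleisli category of a closed weak tensor difference category, and that idempotence of $\e$ is the only obstruction for the original axioms. Finally, in Section \ref{sec:comp}, we prove that the weak axioms are complete for the real difference quotient at all simple types, and that the original higher-order axioms are complete for one model which glues derivatives to finite differences.

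Several ideas come from earlier work. For $\e=0$, our embedding theorem is a version of that of \cite{GL}. Its proof is closer to the use of Weil algebras for tangent categories by Leung \cite{Leung} and Garner \cite{Garner}. Presenting differentiation by a coalgebra structure on $I\oplus I$ is due to Ehrhard \cite{Ehr}, and Ehrhard and Walch \cite{EW} extend this to monoids of degrees, which covers the case $\e=1$. Algebras with relations such as $d^2=td$ are used by Bertram and Haut \cite{BH} to embed topological differential calculus into a functor category. Our completeness theorems are in the tradition of Friedman \cite{Friedman}, and their proofs use an inversion of evaluation in the style of Berger and Schwichtenberg \cite{BS}. Plotkin \cite{Plotkin} proved a first-order completeness theorem for partial derivatives, and \cite{AO} gives canonical forms for the difference $\lambda$-calculus without $\beta$ and $\eta$.

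\section{Cartesian Difference Categories}\label{sec:bg}

In this section we recall the definitions of \cite{AL,AO} and introduce their weak variants. We use element-like notation, writing $f(x)$ for $f\circ x$, $(x,y)$ for a pairing, and $\dd^2[f](x,y,z,w)$ for $\dd[\dd[f]]((x,y),(z,w))$.

\subsection{The Axioms}

A \textbf{Cartesian left additive category with infinitesimal extension} is a category with finite products whose hom-sets are modules over the rig $\NN[\e]$, in such a way that precomposition and pairing preserve $+$, $0$ and $\e$.

\begin{definition}
A \textbf{weak Cartesian difference category} is such a category with a combinator sending $f:A\to B$ to $\dd[f]:A\times A\to B$, subject to:
\begin{description}
\item[\ax{0}] $f(x+\e y)=f(x)+\e\,\dd[f](x,y)$
\item[\ax{1}] $\dd[f+g]=\dd[f]+\dd[g]$, $\dd[0]=0$ and $\dd[\e f]=\e\,\dd[f]$
\item[\ax{2}] $\dd[f](x,y+z)=\dd[f](x,y)+\dd[f](x+\e y,z)$ and $\dd[f](x,0)=0$
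\item[\ax{3}] $\dd[1](x,y)=y$ and $\dd[\pi_i](x,y)=\pi_i(y)$
\item[\ax{4}] $\dd[\langle f,g\rangle]=\langle\dd[f],\dd[g]\rangle$
\item[\ax{5}] $\dd[g\circ f](x,y)=\dd[g](f(x),\dd[f](x,y))$
\item[\ax{7.a}] $\dd^2[f](x,y,z,w)=\dd^2[f](x,z,y,w)$
\end{description}
It is a \textbf{Cartesian difference category} if it also satisfies:
\begin{description}
\item[\ax{6.a}] $\dd^2[f](x,0,0,y)=\dd[f](x,y)$
\end{description}
\end{definition}

By \cite[Sections 4.2 and 4.3]{AL}, whose labels we keep, the latter is the original notion, and Cartesian differential categories are precisely the Cartesian difference categories with $\e=0$. A \textbf{difference functor} is a functor preserving finite products, $+$, $0$, $\e$ and $\dd$. An \textbf{embedding} is a full and faithful difference functor.

\begin{example}\label{ex:h}
Let $h$ be an invertible element of a commutative ring $K$. Take $K$-modules and arbitrary functions, with $\e=h$ and
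\[ \dd[f](x,y)=h^{-1}\big(f(x+hy)-f(x)\big). \]
This is a weak Cartesian difference category (see Proposition \ref{prop:KL}). For $f(t)=t^2$ we have $\dd^2[f](0,0,0,1)=h^2$ and $\dd[f](0,1)=h$. So \ax{6.a} excludes every step size other than $h=1$.
\end{example}

\subsection{Linear Maps and Difference $\lambda$-Categories}

A map $f$ is \textbf{linear} if $\dd[f](x,y)=f(y)$. Maps built from projections by pairing, $+$, $0$ and $\e$ are linear. A map $b:S\times A\to B$ is \textbf{linear in its first argument} if $\dd[b]((s,a),(u,0))=b(u,a)$, and similarly for the second argument.

\begin{lemma}\label{lem:lin}
In a weak Cartesian difference category, let $b$ be linear in its first argument. Then $b(-,a)$ preserves $+$, $0$ and $\e$, and $\dd[b](0,(s,a))=b(s,\e a)$.
\end{lemma}
\begin{proof}
Since $b(u,a)=\dd[b]((s,a),(u,0))$ for every $s$, \ax{2} shows that $b(-,a)$ preserves $+$ and $0$. Then \ax{0} gives $b(\e s,a)=b(0,a)+\e\,b(s,a)=\e\,b(s,a)$. Differentiating $b(0,a)=0$ gives $\dd[b](0,(0,a))=0$. So by \ax{2}, $\dd[b](0,(s,a))=\dd[b]((0,\e a),(s,0))=b(s,\e a)$. \done
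\end{proof}

\begin{definition}
A \textbf{(weak) difference $\lambda$-category} is a (weak) Cartesian difference category which is Cartesian closed, and in which each $\ev:(A\Rightarrow B)\times A\to B$ is linear in its first argument.
\end{definition}

This agrees with \cite{AO}, where currying $\Lambda$ must preserve $+$, $0$ and $\e$, and $\dd[\Lambda f]$ must be the currying of the partial derivative of $f$ in its first argument. The last condition for $f=\ev$ is ours. Conversely, ours gives the first conditions by Lemma \ref{lem:lin}, and the last by the chain rule for $f=\ev\circ(\Lambda f\times 1)$.

\section{Idempotence of the Infinitesimal Extension}\label{sec:obs}

\subsection{The Obstruction}

It was observed in \cite[Section 4.2]{AL} that $\e$ and $\e^2$ agree on certain second derivatives. Here we show that at higher types they agree everywhere.

\begin{lemma}\label{lem:obs}
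In a Cartesian difference category, if $b$ is linear in its first argument, then $b(s,\e a)=b(s,\e^2a)$.
\end{lemma}
\begin{proof}
Put $\varphi(w)=\dd[b](0,w)$. By the chain rule and \ax{6.a},
\[ \dd[\varphi](0,w)=\dd^2[b](0,0,0,w)=\varphi(w). \]
On the other hand, $\varphi(s,a)=b(s,\e a)$ by Lemma \ref{lem:lin}. The chain rule and Lemma \ref{lem:lin} therefore give $\dd[\varphi](0,(s,a))=\dd[b](0,(s,\e a))=b(s,\e^2a)$. \done
\end{proof}

\begin{theorem}\label{thm:obs}
In every difference $\lambda$-category, $\e^2=\e$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:obs} to $\ev$, with $s$ the name of the identity. \done
\end{proof}

The same argument applies to a scalar multiplication $I\times A\to A$ which is linear in the scalar, and so to any tensor semantics having this property. Note that non-idempotent Cartesian difference categories do exist: modules and linear maps form one for any scalar $\e$ \cite[Section 5.3]{AL}. By Theorem \ref{thm:obs}, the difference $\lambda$-calculus is not conservative over the first-order theory.

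\subsection{Another Look at Cartesian Differential Categories}

When $\e$ is idempotent and negatives exist, a difference combinator is just a finite difference plus an ordinary derivative.

\begin{proposition}\label{prop:split}
Let $\X$ be a Cartesian left additive category with negatives and an idempotent infinitesimal extension. Write $f\equiv g$ if $(1-\e)f=(1-\e)g$. If $\X$ has a combinator making it a Cartesian difference category, then $\equiv$ is a congruence. If $\equiv$ is a congruence, then such combinators correspond bijectively to differential combinators $\mathsf D$ on $\X/{\equiv}$, via
\[ \dd[f](x,y)=f(x+\e y)-f(x)+(1-\e)\,\mathsf D[f](x,y). \]
\end{proposition}
\begin{proof}
We have $f\equiv g$ if and only if $f-g$ is in the image of $\e$. This relation is always compatible with precomposition, sums and pairing. Given $\dd$, it is compatible with postcomposition by \ax{0} and with $\dd$ by \ax{1}. The quotient has $\e=0$, so $\dd$ induces a differential combinator $\mathsf D$ on it. The formula follows from $\dd[f]=\e\,\dd[f]+(1-\e)\dd[f]$ and \ax{0}.

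Conversely, given $\mathsf D$, define $\dd$ by the formula, using any representative of $\mathsf D[f]$. Since $f(x+\e y)\equiv f(x)$, the class of $\dd[f]$ is $\mathsf D[f]$, and
$\e\,\dd[f](x,y)=f(x+\e y)-f(x)$. The latter is \ax{0}. The other axioms hold modulo $\equiv$, so it suffices to check them after multiplying by $\e$. Then \ax{1} to \ax{4} are immediate. Both sides of \ax{5} become $g(f(x+\e y))-g(f(x))$. Lastly, \ax{6.a} and \ax{7.a} follow from
\[ \e\,\dd^2[f](x,y,z,w)=f(x+\e(y+z+w))-f(x+\e y)-f(x+\e z)+f(x). \]
\done
\end{proof}

In particular, the stream calculus of \cite[Section 5.4]{AL} does not satisfy the axioms as stated there. Its $\e$ is idempotent, but the induced combinator on the quotient is the finite difference of initial entries, which is not additive.

\section{Kock--Lawvere Models}\label{sec:KL}

In this section we argue in the internal language of a Cartesian closed category.

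\begin{definition}
A \textbf{Kock--Lawvere model} is a Cartesian closed category $\E$ with a commutative rig $R$, a global element $\e$ of $R$, and a map $\nu:D\to R$ such that $\nu(d)^2=\e\,\nu(d)$, together with two global elements of $D$ which $\nu$ sends to $0$ and $\e$. It is \textbf{multiplicative} if the product of two elements of $D$ lifts along $\nu$ to a map $D\times D\to D$. We omit $\nu$ from the notation. An $R$-module $M$ is \textbf{Euclidean} if
\[ M\times M\to M^D,\qquad (x,y)\mapsto\lambda d.\,x+dy \]
is invertible. Let $\Eucl(\E)$ be the category of Euclidean modules and all maps of $\E$ between them.
\end{definition}

By iteration, every map from $D^n$ to a Euclidean module is uniquely of the form $\sum_S d_S\,m_S$, where $S\subseteq\{1,\dots,n\}$ and $d_S=\prod_{i\in S}d_i$. We may therefore compare coefficients. For a map $f$ of $\Eucl(\E)$, the constant coefficient of $f(x+dy)$ is $f(x)$, as we see by putting $d=0$. So there is a unique $\dd[f]$ with
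\[ f(x+dy)=f(x)+d\,\dd[f](x,y). \]

\begin{proposition}\label{prop:KL}
$\Eucl(\E)$ is a weak difference $\lambda$-category, and it is a difference $\lambda$-category if $\E$ is multiplicative. Maps which are $R$-linear, or $R$-linear in one argument, are linear in the corresponding sense of Section \ref{sec:bg}.
\end{proposition}
\begin{proof}
Euclidean modules are closed under finite products and under $M\mapsto M^X$, with the pointwise structure. Putting $d=\e$ gives \ax{0}. Comparing coefficients gives \ax{1}, \ax{3}, \ax{4}, \ax{5}, the equation $\dd[f](x,0)=0$, and the last claim. That claim applies in particular to $\ev$. Expanding first in $d'$ and then in $d$, we obtain
\begin{equation}\label{eq:two}
\begin{aligned}
f(x+dz+d'y+dd'w)={}&f(x)+d\,\dd[f](x,z)+d'\,\dd[f](x,y)\\&+dd'\,\dd^2[f](x,y,z,w).
\end{aligned}
\end{equation}
Exchanging $d$ and $d'$ gives \ax{7.a}. Putting $d'=d$ and $w=0$ gives
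\[ \dd[f](x,z+y)=\dd[f](x,z)+\dd[f](x,y)+\e\,\dd^2[f](x,y,z,0), \]
which is \ax{2} by \ax{0} for $\dd[f]$. If $\E$ is multiplicative, then $f(x+dd'w)=f(x)+dd'\,\dd[f](x,w)$, and comparison with (\ref{eq:two}) gives \ax{6.a}. \done
\end{proof}

Example \ref{ex:h} is the case $\E=\mathsf{Set}$, $R=K$ and $D=\{0,h\}$.

\section{Tensor Difference Categories}\label{sec:tensor}

\subsection{The Definition}

By a \textbf{storage category} we mean a symmetric monoidal category $(\LL,\otimes,I)$ with finite biproducts preserved by $\otimes$ in each variable, and with a monoidal coalgebra modality. The latter is a symmetric monoidal comonad $(!,\dig,\der,m)$ for which $\otimes$ and $I$ lift to finite products on the category $\LL^!$ of coalgebras. Thus every coalgebra is a commutative comonoid, with counit $\mathsf e$ and comultiplication $\Delta$. When $\LL$ is monoidal closed, it is a model of intuitionistic linear logic \cite{Mel}. The coKleisli category $\LL_!$ is Cartesian left additive, and each scalar $\e:I\to I$ gives it an infinitesimal extension.

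Let $\DD=I\oplus I$, with injections $\iota_0,\iota_1$ and projections $p_0,p_1$.

\begin{definition}
A \textbf{weak tensor difference category} is a storage category with a scalar $\e$ and a coalgebra structure $\gamma:\DD\to{!\DD}$ such that:
\begin{description}
\item[\tx{1}] $\mathsf e_\DD=p_0$ and $(p_1\otimes p_1)\circ\Delta_\DD=\e\,p_1$
\item[\tx{2}] $\iota_0$ and $\iota_0+\e\iota_1$ are coalgebra morphisms $I\to\DD$
\end{description}
It is a \textbf{tensor difference category} if moreover:
\begin{description}
\item[\tx{3}] $\mul=\iota_0\circ(p_0\otimes p_0)+\iota_1\circ(p_1\otimes p_1)$ is a coalgebra morphism $\DD\otimes\DD\to\DD$
\end{description}
\end{definition}

Axiom \tx{1} is a twisted Leibniz rule, since it says that $\Delta\iota_0=\iota_0\otimes\iota_0$ and
\[ \Delta\iota_1=\iota_0\otimes\iota_1+\iota_1\otimes\iota_0+\e\,\iota_1\otimes\iota_1. \]
Axiom \tx{2} will give \ax{0}, while \tx{3} will give \ax{6.a}.

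\begin{example}
Let $\LL$ be the category of $K$-modules, let $!A$ be the free module on the set $A$, and let $\e=h$ be invertible. The basis $\iota_0,\iota_0+h\iota_1$ makes $\DD$ a coalgebra satisfying \tx{1} and \tx{2}. The coKleisli category is that of Example \ref{ex:h}.
\end{example}

\begin{example}
Suppose that $!A$ is the cofree commutative comonoid on $A$, as for relations or vector spaces. Comonoids and their morphisms then give coalgebras and their morphisms \cite{Mel}. So the comonoid in \tx{1} gives a weak tensor difference category for \emph{every} scalar $\e$, and \tx{3} holds exactly when $\e^2=\e$.
\end{example}

\subsection{The CoKleisli Category}

An \textbf{element} of $A$ at a coalgebra $(C,\gamma_C)$ is a map $x:C\to A$ of $\LL$. The presheaf $\LL(-,A)$ of elements is represented in $\LL^!$ by $!A$. By the Yoneda lemma, coKleisli maps are thus the natural operations on elements. Examples are composition with a map $l$ of $\LL$, the promotion $\pr(x)={!x}\circ\gamma_C$, and the map $\otimes:A\times B\to A\otimes B$ given by $(x,y)\mapsto(x\otimes y)\circ\Delta_C$. Every coKleisli map is of the form $l\circ\pr$. Since $\pr(x)$ and $\Delta_C$ are coalgebra morphisms, we have:
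\begin{equation}\label{eq:pr}
\begin{gathered}
\der(\pr\,x)=x,\qquad \dig(\pr\,x)=\pr(\pr\,x),\qquad {!l}(\pr\,x)=\pr(lx),\\
\mathsf e(\pr\,x)=1,\qquad \Delta(\pr\,x)=\pr\,x\otimes\pr\,x,\qquad m(\pr\,x\otimes\pr\,y)=\pr(x\otimes y).
\end{gathered}
\end{equation}
Call a combinator on $\LL_!$ \textbf{compatible} if the maps of $\LL$ are linear and $\otimes$ is linear in each argument. By the chain rule, it is then determined by $\dd[\pr]$. Put $\theta=\pi_0\otimes p_0+\pi_1\otimes p_1:(A\times A)\otimes\DD\to A$.

\begin{theorem}\label{thm:tensor}
Let $\LL$ be a storage category with a scalar $\e$. The structures $\gamma$ making $\LL$ a weak tensor difference category correspond bijectively to the compatible combinators making $\LL_!$ a weak Cartesian difference category, via
\begin{equation}\label{eq:comb}
\dd[\pr](x,y)={!\theta}\big(m(\pr(x,y)\otimes\gamma\iota_1)\big).
\end{equation}
Under this bijection \tx{3} is equivalent to \ax{6.a}. If $\LL$ is closed, then $\LL_!$ is a weak difference $\lambda$-category.
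\end{theorem}
\begin{proof}
Suppose that $\gamma$ is given. Let $\E$ be the category of presheaves on $\LL^!$, in a larger universe if necessary. Convolution makes $R=\LL(-,I)$ a commutative rig and each $\LL(-,A)$ an $R$-module. Let $D$ be represented by $\DD$, with $\nu=p_1$. By \tx{1} and \tx{2}, this is a Kock--Lawvere model. The module $\LL(-,A)$ is Euclidean, because $(x,y)\mapsto x\otimes p_0+y\otimes p_1$ is a bijection $\LL(C,A)^2\to\LL(C\otimes\DD,A)$. So $\LL_!$ is a full subcategory of $\Eucl(\E)$ closed under finite products, and Proposition \ref{prop:KL} gives it a compatible combinator. If $\LL$ is closed, then $\LL_!$ is also closed under exponentials, by the $R(C)$-linear bijections $\LL(C,{!A}\multimap B)\cong\LL(C\otimes{!A},B)$.

The identity of $\DD$ is the element $\iota_0+d\iota_1$, and its promotion is $\gamma$. Hence
\begin{equation}\label{eq:gamma}
\pr(\iota_0+d\iota_1)=\gamma\iota_0+d\,\gamma\iota_1,
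\end{equation}
so $\gamma$ is determined by the combinator. Since $x+dy=\theta((x,y)\otimes(\iota_0+d\iota_1))$, equations (\ref{eq:pr}) and (\ref{eq:gamma}) give (\ref{eq:comb}).

If \tx{3} holds, the model is multiplicative, so \ax{6.a} holds. Conversely, $\mul$ is the element $\iota_0+dd'\iota_1$ at $\DD\otimes\DD$. It is a coalgebra morphism exactly when $\pr(\iota_0+dd'\iota_1)=\gamma\iota_0+dd'\gamma\iota_1$, and this follows from (\ref{eq:two}), (\ref{eq:gamma}) and \ax{6.a}.

It remains to show that every compatible $\dd$ arises in this way. For a coKleisli map $f:\DD\to B$, let $J(f):\DD\to B$ be the map of $\LL$ with components $f(\iota_0)$ and $\dd[f](\iota_0,\iota_1)$. By the chain rule, $J(g\circ f)$ depends only on $g$ and $J(f)$. For $l$ in $\LL$ we have $J(l)=l$ and $J(l\circ f)=l\circ J(f)$. Put $\gamma=J(\pr)$. By (\ref{eq:pr}), $\der\circ\gamma=J(1)=1$ and
\[ \dig\circ\gamma=J(\pr\circ\pr)=J(\pr\circ\gamma)=J({!\gamma}\circ\pr)={!\gamma}\circ\gamma. \]
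So $\gamma$ is a coalgebra structure. Its counit is $J$ of the constant map $1$, which is $p_0$. Likewise $(p_1\otimes p_1)\circ\Delta_\DD$ is $J$ of $x\mapsto p_1x\otimes p_1x$. Its components are $0$ and $\dd[\otimes](0,(1,1))$, and the latter is $\e$ by Lemma \ref{lem:lin}. This proves \tx{1}. A map $u:I\to\DD$ is a coalgebra morphism when $\gamma u=\pr(u)$. This holds for $\iota_0$ by definition and for $\iota_0+\e\iota_1$ by \ax{0}, which proves \tx{2}. Finally, differentiate the identity
\[ \pr(\theta(v\otimes u))={!\theta}\big(m(\pr\,v\otimes\pr\,u)\big) \]
at $(v,u)=((x,y),\iota_0)$ in the direction $(0,\iota_1)$. By compatibility the result is (\ref{eq:comb}), so $\dd$ is the combinator induced by $\gamma$. \done
\end{proof}

\section{The Embedding Theorem}\label{sec:emb}

\begin{theorem}\label{thm:emb}
Every small weak Cartesian difference category $\X$ embeds into the coKleisli category of a closed weak tensor difference category. Furthermore, the following are equivalent:
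\begin{enumerate}
\item $\X$ is a Cartesian difference category and $\e^2=\e$;
\item $\X$ embeds into the coKleisli category of a closed tensor difference category;
\item $\X$ has a faithful difference functor into a difference $\lambda$-category, or into the coKleisli category of a tensor difference category.
\end{enumerate}
If $\X$ is a weak difference $\lambda$-category, the embeddings can be chosen to preserve exponentials.
\end{theorem}

Neither negatives nor cancellation are assumed. We will build a Kock--Lawvere model from $\X$, and then extract a model of linear logic from it. We treat two cases at once: the \emph{weak case}, with no assumption on $\X$, and the \emph{strict case}, in which condition 1 is assumed.

\subsection{Extending Maps to Infinitesimal Elements}

Let $k$ be the quotient of $\NN[\e]$ identifying polynomials which act equally on all hom-sets of $\X$. For a finite set $I$, let
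\[ k_I=k[d_i:i\in I]/(d_i^2=\e d_i), \]
which is free as a $k$-module on the $d_S$ for $S\subseteq I$. Let $P(I)\subseteq k_I$ consist of $0$, $\e$ and the $d_i$ in the weak case, and of all non-empty products of these in the strict case. In both cases $p^2=\e p$ for $p\in P(I)$. A \textbf{substitution} $\varphi:k_J\to k_I$ is a $k$-algebra morphism sending the generators into $P(I)$. Substitutions compose, and they correspond to functions $J\to P(I)$.

Put $\widehat A(C,I)=\X(C,A)\otimes_kk_I$. Its elements are formal sums $\sum_Sd_Sx_S$ with $x_S:C\to A$, and substitutions act on them. For $f:A\to B$ and linearly ordered $I$, define $f_I:\widehat A(C,I)\to\widehat B(C,I)$ by $f_\emptyset(x)=f\circ x$ and, for a new last generator $d=d_*$,
\begin{equation}\label{eq:ext}
f_{I\sqcup\{*\}}(y+dz)=f_I(y)+d\,\dd[f]_I(y,z).
\end{equation}
For $x\in\widehat{C'}(C,I)$ and $g=\sum_Sd_Sg_S\in\widehat A(C',J)$, put
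\[ g\cdot x=\textstyle\sum_Sd_S\,(g_S)_I(x)\in\widehat A(C,I\sqcup J). \]

\begin{lemma}\label{lem:ext}
\begin{enumerate}
\item The assignment $f\mapsto f_I$ preserves composition, identities, projections, pairing, $+$, $0$ and $\e$.
\item $f_I\circ\varphi=\varphi\circ f_J$ for every substitution $\varphi:k_J\to k_I$. In particular, $f_I$ does not depend on the order of $I$.
\item $f_{I\sqcup J}(g\cdot x)=f_J(g)\cdot x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows by induction on $I$ from \ax{1}, \ax{3}, \ax{4} and \ax{5}. Consequently, every axiom which holds in $\X$ also holds for elements of $\widehat A(C,I)$.

For part 2, call $\varphi$ \emph{good} if it has the stated property for all $f$. Good substitutions compose. By (\ref{eq:ext}), they remain good when extended by a new last generator. Applying (\ref{eq:ext}) twice gives formula (\ref{eq:two}) for the last two generators $d<d'$. So exchanging these is good by \ax{7.a}. Hence adjacent transpositions, and therefore all bijective renamings, are good. The following substitutions are also good.
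\begin{itemize}
\item Adjoining a generator, since $\dd[f](x,0)=0$.
\item $d\mapsto0$, by (\ref{eq:ext}), and $d\mapsto\e$, by \ax{0}.
\item $d'\mapsto d$, by (\ref{eq:two}), since \ax{2} and \ax{0} give
\begin{align*}
\dd[f](x,z+y+\e w)&=\dd[f](x,z)+\dd[f](x+\e z,y+\e w)\\
&=\dd[f](x,z)+\dd[f](x,y)+\e\,\dd^2[f](x,y,z,w).
\end{align*}
\item In the strict case, $d\mapsto dd'$ with $d'$ new, by (\ref{eq:two}) with $y=z=0$ and \ax{6.a}.
\end{itemize}
Every substitution $\varphi$ is a composite of these. Indeed, write each $\varphi(d_j)$ as a product of factors $0$, $\e$ or $d_i$. Replace $d_j$ by a product of new generators, one for each factor. Then adjoin the generators of $k_I$, and send each new generator to its factor.

Part 3 is an induction on $J$, ordered after $I$. For $J=\emptyset$ it is preservation of composition. For $g=y+dz$, the induction hypothesis for $f$ and for $\dd[f]$ shows that both sides equal $f(y\cdot x)+d\,\dd[f](y\cdot x,z\cdot x)$, with subscripts omitted. \done
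\end{proof}

\subsection{The Kock--Lawvere Model of $\X$}

\begin{proposition}\label{prop:site}
There is a Kock--Lawvere model on a presheaf topos $\E$, multiplicative in the strict case, and an embedding $\X\to\Eucl(\E)$. If $\X$ is a weak difference $\lambda$-category, this embedding preserves exponentials.
\end{proposition}
\begin{proof}
We define an essentially small category $\mathbb S$. Its objects are the pairs $(C,I)$. A map $(C,I)\to(C',J)$ is a pair $(x,\varphi)$, where $x\in\widehat{C'}(C,I)$ and $\varphi:k_J\to k_I$ is a substitution. For $g\in\widehat A(C',J)$, put
\[ g[x,\varphi]=\textstyle\sum_S\varphi(d_S)\,(g_S)_I(x)\in\widehat A(C,I). \]
This is additive in $g$, and $(rg)[x,\varphi]=\varphi(r)\,g[x,\varphi]$ for $r\in k_J$. It is the image of $g\cdot x$ under the substitution $k_{I\sqcup J}\to k_I$ given by the identity and $\varphi$. So Lemma \ref{lem:ext} gives
\begin{equation}\label{eq:nat}
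f_I(g[x,\varphi])=f_J(g)[x,\varphi].
\end{equation}
Define composition by $(x',\varphi')\circ(x,\varphi)=(x'[x,\varphi],\varphi\varphi')$. By (\ref{eq:nat}),
\[ g[x',\varphi'][x,\varphi]=\textstyle\sum_S\varphi\varphi'(d_S)\,(g_S)_I(x'[x,\varphi])=g\big[x'[x,\varphi],\varphi\varphi'\big], \]
so composition is associative. The pair $(1_C,1)$ is an identity, by parts 1 and 2 of Lemma \ref{lem:ext}. The category $\mathbb S$ has products $(C,I)\times(C',J)=(C\times C',I\sqcup J)$, whose projections are given by $\pi_0$, $\pi_1$ and the inclusions.

Let $\E$ be the category of presheaves on $\mathbb S$. Then $\widehat A$ is the presheaf represented by $(A,\emptyset)$, and $f$ induces the natural transformation $(f_I)$. By the Yoneda lemma, $A\mapsto\widehat A$ is full and faithful. It preserves finite products, $+$, $0$ and $\e$ by Lemma \ref{lem:ext}.

Put $R(C,I)=k_I$ and $D(C,I)=P(I)$. This is a Kock--Lawvere model, multiplicative in the strict case, and each $\widehat A$ is an $R$-module. Since $D$ is represented by $(\top,\{*\})$, we have $M^D(C,I)=M(C,I\sqcup\{*\})$. For $M=\widehat A$, the map $M\times M\to M^D$ is therefore the bijection $(y,z)\mapsto y+d_*z$. So $\widehat A$ is Euclidean, and (\ref{eq:ext}) says that the functor preserves $\dd$.

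Suppose that $\X$ is a weak difference $\lambda$-category. At $(C,I)$, the comparison map $\widehat{A\Rightarrow B}\to\widehat B^{\widehat A}$ sends $\sum_Sd_Sg_S$ to
\[ \textstyle\ev_I\big(\sum_Sd_S\,g_S\pi_0,\ \pi_1\big)=\sum_Sd_S\,\ev(g_S\pi_0,\pi_1)\in\widehat B(C\times A,I). \]
The equality follows by induction from (\ref{eq:ext}), because $\ev$ is linear in its first argument. So the comparison map is a $k_I$-linear bijection. \done
\end{proof}

\subsection{The Model of Linear Logic}

We use three standard results. A full subcategory of a locally presentable category defined by orthogonality to a set of maps is reflective \cite[Section 1.C]{AR}. If a reflective subcategory of a symmetric monoidal closed category contains the internal hom $[N,M]$ whenever it contains $M$, then it is symmetric monoidal closed and the reflector is strong symmetric monoidal \cite{Day}. A strong symmetric monoidal left adjoint $F$ out of a Cartesian category, with right adjoint $U$, induces a monoidal coalgebra modality $FU$ \cite{Benton}.

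\begin{proof}[of Theorem \ref{thm:emb}]
Take $\E$ as in Proposition \ref{prop:site}. The category of $R$-modules and $R$-linear maps in $\E$ is locally presentable and symmetric monoidal closed, and the free module functor $X\mapsto R[X]$ is strong symmetric monoidal. Let $\LL$ be its full subcategory of Euclidean modules.

Let $\chi:R[D]\to R\oplus R$ be the linear extension of $d\mapsto(1,d)$. A module $M$ is Euclidean exactly when $[\chi,M]$ is invertible. Equivalently, $M$ is orthogonal to $R[X]\otimes\chi$ for all representable $X$, so $\LL$ is reflective. Since $[\chi,[N,M]]\cong[N,[\chi,M]]$, Day's theorem applies. Thus $\LL$ is symmetric monoidal closed, it has finite biproducts, and the forgetful functor $U:\LL\to\E$ has a strong symmetric monoidal left adjoint $F$. So $\LL$ is a closed storage category, with $!=FU$ and with scalar given by multiplication by $\e$.

The bijections $\LL(FUM,N)\cong\E(UM,UN)$ identify $\LL_!$ with $\Eucl(\E)$, preserving $+$, $0$ and $\e$. The maps of $\LL$ are $R$-linear. The coKleisli map $\otimes$ becomes the lax structure $UM\times UN\to U(M\otimes N)$, which is $R$-bilinear. So the combinator of Proposition \ref{prop:KL} is compatible. By Theorem \ref{thm:tensor}, it is induced by a weak tensor difference structure on $\LL$, which satisfies \tx{3} in the strict case. Proposition \ref{prop:site} now gives the first claim, the implication $1\Rightarrow2$, and the claim about exponentials.

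The implication $2\Rightarrow3$ is trivial. For $3\Rightarrow1$, a faithful difference functor reflects \ax{6.a} and the equation $\e^2=\e$. Both hold in a difference $\lambda$-category, by Theorem \ref{thm:obs}. Both hold in the coKleisli category of a tensor difference category, by Theorem \ref{thm:tensor} and Lemma \ref{lem:obs} applied to $\otimes:I\times A\to A$. \done
\end{proof}

\section{Completeness}\label{sec:comp}

Consider simple types over countably many base types $o$, with countably many variables of each type, and the terms
\[ t::=x\mid\lambda x.t\mid t\,t\mid0\mid t+t\mid\e t\mid\dd t(t,t). \]
If $t:\sigma\to\tau$ and $s,u:\sigma$, then $\dd t(s,u):\tau$ is interpreted in a weak difference $\lambda$-category as $\dd[\ev]((t,s),(0,u))$. In a Kock--Lawvere model, this is the coefficient of $d$ in $t(s+du)$. For real $h\neq0$, let $\mathcal R_h$ be the interpretation in Example \ref{ex:h} with $K=\RR$ and all base types equal to $\RR$. So $\mathcal R_h$ is the full type hierarchy over $\RR$ with the difference quotient of step $h$.

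\subsection{Normal Forms}

Work in a Kock--Lawvere model, and let $M$ and $N$ be Euclidean. For $g\in N^M$, $u\in M$ and $j\geq1$, there is a unique $\dd_{j,u}g\in N^M$ such that
\[ g(x+d_1\cdots d_ju)=g(x)+d_1\cdots d_j\,(\dd_{j,u}g)(x). \]
Indeed, putting each $d_i=0$ in turn shows that all the intermediate coefficients vanish. The operators $\dd_{j,u}$ commute, since both $\dd_{j,u}\dd_{j',u'}g$ and $\dd_{j',u'}\dd_{j,u}g$ give the top coefficient of $g(x+d_1\cdots d_ju+d'_1\cdots d'_{j'}u')$.

A \textbf{monomial} is a scalar $p=\e^ad_S$, and its degree is $a+|S|$. A monomial of degree $j\geq1$ is a specialization of $d_1\cdots d_j$. So if $p_1,\dots,p_r$ are monomials of degrees $j_l\geq1$, induction on $r$ gives
\begin{equation}\label{eq:newton}
g\Big(x+\sum_{l=1}^rp_lu_l\Big)=\sum_{L\subseteq\{1,\dots,r\}}\Big(\prod_{l\in L}p_l\Big)\Big(\Big(\prod_{l\in L}\dd_{j_l,u_l}\Big)g\Big)(x).
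\end{equation}

\begin{definition}
\textbf{Atoms} are defined inductively, up to renaming of bound variables. An atom of type $\sigma\to\tau$ is $\lambda y.a$, where $a$ is an atom of type $\tau$. An atom of base type $o$ is $z[\mu]$, where $z:\sigma_1\to\dots\to\sigma_n\to o$ is a variable and $\mu$ is a finite multiset of triples $(j,i,b)$, with $j\geq0$, $1\leq i\leq n$ and $b$ an atom of type $\sigma_i$. A \textbf{normal form} is a finite formal $\NN[\e]$-linear combination of atoms of one type.
\end{definition}

To interpret $z[\mu]$, regard $z$ as a function on $\sem{\sigma_1}\times\dots\times\sem{\sigma_n}$, write $b^{(i)}$ for $b$ in position $i$ with zeros elsewhere, and put
\[ z[\mu]=\Big(\Big(\prod_{(j,i,b)\in\mu,\ j\geq1}\dd_{j,b^{(i)}}\Big)z\Big)\Big(\sum_{(0,i,b)\in\mu}b^{(i)}\Big). \]

\begin{lemma}\label{lem:nf}
From a term $t$ one can compute a normal form $\mathsf N(t)$ which equals $t$ in every Kock--Lawvere model, whenever the base types are interpreted as Euclidean modules.
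\end{lemma}
\begin{proof}
Add $D$ as a new base type. For each original base type $o$, take constants for $0$, $+$, $\e$, the action $D\to o\to o$, and the map $(D\to o)\to o$ extracting the coefficient of $d$. At function types all these operations are pointwise, and hence $\lambda$-definable from the constants. So is $\dd t(s,u)$, as the coefficient of $\lambda d.\,t(s+du)$. Thus $t$ equals a term of the ordinary simply typed $\lambda$-calculus with these constants, which we put in $\eta$-long $\beta$-normal form. In this form every variable has type $D$ or an original type, and the only subterms of type $D$ are variables.

By induction, we write each subterm of an original type as a finite sum of atoms multiplied by monomials in its free variables of type $D$. The atoms themselves do not involve these variables. The cases of $0$, $+$, $\e$ and the action use only $d^2=\e d$. Abstraction over an original type commutes with such sums, since the module structure is pointwise. For the coefficient of $\lambda d.t'$, write the sum for $t'$ as $t_0+dt_1$ with $t_0$ and $t_1$ not involving $d$, and take $t_1$. Lastly, consider $z\,t_1\cdots t_n$. By induction $(t_1,\dots,t_n)$ is a sum of terms $p\,b^{(i)}$. Collect those of degree $0$ into $x$ and apply (\ref{eq:newton}), whose summands are monomials times atoms.

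Since $t$ has no free variables of type $D$, the result is a normal form. \done
\end{proof}

\subsection{The Real Difference Quotient}

\begin{theorem}\label{thm:comp}
Fix a transcendental real $h_0$. For terms $t,t'$ of the same type, the following are equivalent, and they are decidable:
\begin{enumerate}
\item $t=t'$ holds in every weak difference $\lambda$-category;
\item $t=t'$ holds in $\mathcal R_h$ for all $h\neq0$;
\item $t=t'$ holds in $\mathcal R_{h_0}$;
\item $\mathsf N(t)=\mathsf N(t')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $1\Rightarrow2\Rightarrow3$, and 4 is decidable. For $4\Rightarrow1$, pass to a small full subcategory containing the interpretation and closed under products and exponentials. Then apply Proposition \ref{prop:site} and Lemma \ref{lem:nf}.

For $3\Rightarrow4$, write $h=h_0$ and let $K=\QQ(h)$. Since $\NN[\e]\to K$ is injective, it suffices to find a valuation $\rho$ of all variables under which the atoms of each type are $K$-linearly independent.

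Put $W_o=\RR$, and let $W_{\sigma\to\tau}$ be the product of copies of $W_\tau$ indexed by the variables of type $\sigma$. For $z:\sigma_1\to\dots\to\sigma_n\to o$, put $W_z=W_{\sigma_1}\times\dots\times W_{\sigma_n}$. All these vector spaces have at most the cardinality of the continuum, which is the dimension of $\RR$ over $K$. So we may choose $K$-linearly independent reals $r_{z,w}$, indexed by all variables $z$ and all $w\in W_z$. By induction on types, define $\rho$ together with linear maps $\kappa:\sem\tau\to W_\tau$. At base types $\kappa$ is the identity, and
\[ \kappa(g)=\big(\kappa(g(\rho\,y))\big)_y,\qquad\rho(z)(v_1)\cdots(v_n)=r_{z,(\kappa v_1,\dots,\kappa v_n)}. \]
We claim that for any finitely many distinct atoms $a$ of one type, the vectors $\kappa\sem a_\rho$ are $K$-linearly independent. We use induction on their maximal size.

At a function type, write the atoms as $\lambda y.a'$ with a common fresh variable $y$. The $y$-components of our vectors are the $\kappa\sem{a'}_\rho$, which are independent by induction.

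At a base type, atoms with different heads involve disjoint sets of the $r_{z,w}$. So we may fix the head $z$. The assignment $[w]\mapsto r_{z,w}$ extends to an injective linear map from the group algebra $K[W_z]$ to $\RR$. For each pair $(i,b)$ occurring in our atoms, let $w_{i,b}\in W_z$ be $\kappa\sem b_\rho$ in position $i$. These vectors are $K$-linearly independent by induction. As $h$ is transcendental, the $h^jw_{i,b}$ with $j\geq0$ are $\mathbb Z$-linearly independent. Hence the elements $[h^jw_{i,b}]$ of $K[W_z]$ are algebraically independent, and so are the elements
\[ \xi_{0,i,b}=[w_{i,b}],\qquad\xi_{j,i,b}=h^{-j}\big([h^jw_{i,b}]-1\big)\quad(j\geq1). \]
In $\mathcal R_h$ we have $(\dd_{j,u}g)(x)=h^{-j}(g(x+h^ju)-g(x))$. So $\sem{z[\mu]}_\rho$ is the image of $\prod_{(j,i,b)\in\mu}\xi_{j,i,b}$. Distinct multisets give distinct monomials in the $\xi_{j,i,b}$, which proves the claim. \done
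\end{proof}

A \emph{first-order identity} is an equation between maps built from symbols for arbitrary maps, using composition, finite products, $+$, $0$, $\e$ and $\dd$.

\begin{corollary}\label{cor:first}
A first-order identity holds in all weak Cartesian difference categories if and only if it holds for difference quotients of real polynomial maps, for all $h\neq0$.
\end{corollary}
\begin{proof}
Treat the components of the symbols as free variables, and use \ax{2} to write total derivatives as sums of partial ones. The identity then becomes a finite list of equations between terms. If it holds for polynomials, it holds for all real functions, because evaluating either side at a point uses only finitely many values, and these can be interpolated. By Theorem \ref{thm:comp} it holds in all weak difference $\lambda$-categories, and by Theorem \ref{thm:emb} in all weak Cartesian difference categories. The converse is clear. \done
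\end{proof}

One might hope to weaken \ax{6.a} so as to allow all step sizes while still recovering Cartesian differential categories at $\e=0$. This is impossible.

\begin{corollary}
No set of first-order identities which holds for all real difference quotients implies \ax{6.a} when $\e=0$.
\end{corollary}
\begin{proof}
By Corollary \ref{cor:first}, it suffices to find a weak Cartesian difference category with $\e=0$ in which \ax{6.a} fails. Take the finite products of types in $\mathcal R_{h_0}$, with the maps defined by tuples of terms. Identify $f$ and $g$ when $f+\e u=g+\e v$ for some such maps $u$ and $v$. By \ax{0} and \ax{1}, the quotient is a weak Cartesian difference category, and it has $\e=0$. By Theorem \ref{thm:comp}, identified terms have normal forms with the same constant coefficients in $\e$. But for $\ev$, at the point $(z,x)$ and in the direction $(0,y)$, the two sides of \ax{6.a} are the distinct atoms $(\dd_{2,y}z)(x)$ and $(\dd_{1,y}z)(x)$. \done
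\end{proof}

\subsection{Difference $\lambda$-Categories}

We now return to the original axioms. The \textbf{reduced normal form} $\overline{\mathsf N}(t)$ is obtained from $\mathsf N(t)$ by replacing every $j\geq1$ by $1$, at all depths, and passing to coefficients in $\NN[\e]/(\e^2=\e)$. Reduced atoms can be written as terms, since they involve only iterated partial derivatives.

We will need the following model from \cite{GL}. The functor $QA=\QQ[A]\otimes\mathrm{Sym}(A)$ is a monoidal differential modality on rational vector spaces, so its coKleisli category $\mathbb C$ is a difference $\lambda$-category with $\e=0$. The points of an object are its vectors. The $r$-th derivative of $f:QA\to B$ at $x$ in the directions $u_1,\dots,u_r$ is $f([x]\otimes u_1\cdots u_r)$.

Let $\mathbb G$ be the category whose objects are pairs $(A,A')$ of rational vector spaces. A map $(A,A')\to(B,B')$ is a pair of a map $f:A\to B$ in $\mathbb C$ and an arbitrary function $f':A\times A'\to B'$. Its composite with $(g,g')$ has components $g\circ f$ and $(x,x')\mapsto g'(f(x),f'(x,x'))$. Products and sums are componentwise, and $\e(f,f')=(0,f')$. By Proposition \ref{prop:split}, $\mathbb G$ is a Cartesian difference category. The components of $\dd[(f,f')]$ are $\mathsf D[f]$ and
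\[ ((x,x'),(y,y'))\mapsto f'(x,x'+y')-f'(x,x'). \]
It has exponentials $(A\Rightarrow B,\,(B')^{A\times A'})$, and $\ev$ is linear in its first argument in both components. So $\mathbb G$ is a difference $\lambda$-category.

\begin{theorem}
For terms $t,t'$ of the same type, the following are equivalent, and they are decidable:
\begin{enumerate}
\item $t=t'$ holds in every difference $\lambda$-category;
\item $t=t'$ holds in $\mathbb G$, with all base types equal to $(\RR,\RR)$;
\item $\overline{\mathsf N}(t)=\overline{\mathsf N}(t')$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $1\Rightarrow2$, and 3 is decidable. By Theorem \ref{thm:obs} and Proposition \ref{prop:site}, a small difference $\lambda$-category has $\e^2=\e$ and embeds, with its exponentials, into the Euclidean modules of a multiplicative Kock--Lawvere model. There $\dd_{j,u}=\dd_{1,u}$. So by Lemma \ref{lem:nf}, $t=\overline{\mathsf N}(t)$ holds in every difference $\lambda$-category. This proves $3\Rightarrow1$.

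For $2\Rightarrow3$, keep the spaces $W_\tau$ and $W_z$ from the proof of Theorem \ref{thm:comp}. By counting dimensions, we may choose injective $\QQ$-linear maps
\[ \textstyle\alpha:\bigoplus_zQW_z\to\RR,\qquad\alpha':\bigoplus_z\QQ[W_z\times W_z]\to\RR. \]
Write $\sem\tau=(V_\tau,V'_\tau)$. By induction on types, define points $\rho(z)=(\rho_0z,\rho_1z)$ together with linear maps $\kappa:V_\tau\to W_\tau$ and $\kappa':V'_\tau\to W_\tau$. Both maps are identities at base types, and
\[ \kappa(g)=\big(\kappa(g(\rho_0y))\big)_y,\qquad\kappa'(g')=\big(\kappa'(g'(\rho_0y,\rho_1y))\big)_y. \]
In uncurried form, $\rho(z)$ has components $\alpha\circ Q(\kappa)$ and $(v,v')\mapsto\alpha'[\kappa v,\kappa'v']$. Here $\kappa$ and $\kappa'$ act on each argument, and we use the summands indexed by $z$.

For a reduced atom $a$ with $\sem a_\rho=(v,v')$, put $w_a=\kappa v$ and $w'_a=\kappa'v'$. We claim that each of the families $(w_a)$ and $(w'_a)$ is $\QQ$-linearly independent. As before, we use induction on size, and function types and distinct heads are handled in the same way. For a fixed head $z$, let $w_{i,b}$ and $w'_{i,b}$ be $w_b$ and $w'_b$ in position $i$. Then
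\begin{align*}
w_{z[\mu]}&=\alpha\Big(\Big[\sum_{(0,i,b)\in\mu}w_{i,b}\Big]\otimes\prod_{(1,i,b)\in\mu}w_{i,b}\Big),\\
w'_{z[\mu]}&=\alpha'\Big(\prod_{(0,i,b)\in\mu}[w_{i,b},w'_{i,b}]\prod_{(1,i,b)\in\mu}\big([0,w'_{i,b}]-1\big)\Big).
\end{align*}
By induction the $w_{i,b}$ are independent. So distinct multisets of them have distinct sums and independent products, which proves the claim for the first family. The $w'_{i,b}$ are also independent, and hence so are the vectors $(w_{i,b},w'_{i,b})$ and $(0,w'_{i,b})$ taken together. The second line thus consists of images of distinct monomials in algebraically independent elements, which proves the claim for the second family.

Finally, $\kappa$ and $\kappa'$ send the value of a reduced normal form $\sum_a(m_a+n_a\e)a$ to $\sum_am_aw_a$ and $\sum_a(m_a+n_a)w'_a$. By the claim, these determine all $m_a$ and $n_a$. \done
\end{proof}

\section{Conclusions and Future Work}

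We have given a linear logic semantics for Cartesian difference categories and determined exactly which of them it covers. At higher types, the original axioms describe derivatives glued to finite differences along an idempotent. Without \ax{6.a} they describe the difference quotient with an arbitrary step, and every small model embeds both into a Kock--Lawvere model and into a model of linear logic.

Some questions remain. Our completeness theorems do not cover the first-order theory with \ax{6.a} and non-idempotent $\e$, which by Theorem \ref{thm:obs} cannot be studied through closed models satisfying that axiom. It would also be natural to replace Euclidean modules by microlinear objects in the models of Section \ref{sec:emb}. This may lead to the analogue of tangent categories asked for in \cite{AL}.

\end{document}
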